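\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\tL}{\widetilde{\mathbf L}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lt}{L^{\mathrm{temp}}}
\newcommand{\Dt}[1]{{\det}_{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}

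\begin{document}
\title[Inverses with several scales]{Inverses of parametric pseudodifferential
operators with several scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler's parametrix theorem for operators with a point-singularity in the
covariable requires two principal symbols and a limit-operator to be invertible.
We enlarge his calculus by admitting finitely many scales $\mu\sim|\xi|^s$ and
weaken all three requirements. The inverse lies in the calculus as soon as it
grows polynomially and the operator satisfies an elliptic estimate in some pair
of weighted norms, whatever the weights. Such an estimate is equivalent to
ellipticity in the sense of the Newton polygon. For square differential systems
with analytic coefficients, polynomial in $\mu$, no estimate is needed: every
inverse that is a tempered family of type $(1,0)$ lies in the calculus, and we
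characterize its existence by non-commutative determinants. This fails for smooth
coefficients and for pseudodifferential pencils. Traces in the calculus have
complete power-logarithmic expansions.

\medskip\noindent
\textbf{Keywords:} Parameter-ellipticity; Newton polygon; limit-operator;
Dieudonn\'e determinant; trace expansion
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study when a family $A(\mu)$ of pseudodifferential operators on a closed
manifold has an inverse with a complete asymptotic structure for
$\mu\to+\infty$. The starting point is the calculus $\tL^{d,\nu}$ of Seiler
\cite{Se1}, which builds on Grubb's regularity number \cite{Gr} and on the
Grubb--Seeley calculus \cite{GS}. Its central result \cite[Section 7.4]{Se1}
places $A(\mu)^{-1}$ in $\tL^{-d,-\nu}$ provided the homogeneous principal symbol,
the principal angular symbol and the limit-operator are invertible. The later
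extensions to boundary problems \cite{Se2} and to Shubin operators \cite{Se3}
keep this scheme, and with it the single scale $\mu\sim|\xi|$.

Simple operators violate these conditions. If $\Delta\ge0$ is the Laplacian and
$V>0$ is smooth, then
\begin{equation}\label{eq:ex}
 A(\mu)=\Delta^2+\mu^2\Delta+\mu^3V
\end{equation}
belongs to $\tL^{4,1}$ and has vanishing angular symbol. Its inverse exhibits a
second scale $\mu\sim|\xi|^2$ and lies in none of the classes $\tL^{d,\nu}$.
Replacing $\mu^3V$ by $V$ gives an element of $\tL^{4,2}$ whose limit-operator
$\Delta$ is not invertible.

In Section \ref{sec:3} we introduce an algebra $\bL$ whose symbols have expansions
at finitely many scales $\mu\sim|\xi|^s$. It contains $\tL^{d,\nu}$ for all real
$d,\nu$. The main results are the following.
\begin{itemize}
\item[(a)] Suppose $A\in\bL$ satisfies a uniform elliptic estimate in weighted
Sobolev norms. The weights may differ from component to component and need have
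no asymptotics at all. Then they can be replaced by weights of Newton polygon
type, for which $A$ is elliptic (Theorem \ref{thm:nec}). Moreover, $A^{-1}\in\bL$
if and only if $A^{-1}$ exists and grows at most polynomially, and this is decided
by one scalar asymptotic series (Theorem \ref{thm:inv}).
\item[(b)] Let $A(\mu)$ be any square system of differential operators with
analytic coefficients, polynomial in $\mu$. If $A^{-1}$ is a tempered family of
type $(1,0)$, for instance if it lies in one of Grubb's classes, then
$A^{-1}\in\bL$. This happens if and only if finitely many determinants have no
zeros and neither $A$ nor its transpose has a formal null solution
(Theorem \ref{thm:an}).
\item[(c)] Traces of elements of $\bL$ have expansions
$\sum_z(c_z+c_z'\log\mu)\mu^{-z}$. No higher power of the logarithm occurs,
however many scales there are (Theorem \ref{thm:tr}).
\end{itemize}
One might hope that (b) holds for all of Seiler's operators. Example
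\ref{ex:counter} shows that it fails, together with the trace expansion, both for
smooth coefficients and for pseudodifferential pencils. We give no criterion for
systems that are covered by neither (a) nor (b).

Newton polygon weights and the associated ellipticity are due to
Gindikin--Volevich \cite{GV} and Denk--Mennicken--Volevich \cite{DMV}; see
\cite{DK,NS} for mixed-order systems. In particular, \cite{DMV} characterizes sharp
resolvent estimates for Douglis--Nirenberg systems by conditions on the symbol.
In that theory the norms are built from a given polygon. To our knowledge it does
not provide complete expansions of the inverse. Our poly-homogeneous functions and
the integration in Section \ref{sec:6} are a special case of Melrose's theory
\cite{Me}. The correction of a parametrix by the limit-operator is taken from
\cite{Se1}, and the reduction to a finite matrix is the Grushin method, cf.\
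\cite{SZ}. The determinants in (b) are weighted versions of the Sato--Kashiwara
determinant \cite{SK}; related versions compute Newton polygons for the Cauchy
problem \cite{DT}.

The following spaces are used throughout:
\begin{align*}
 S(w),\ L(w),\ L(\bw_0,\bw_1),\ \Lt:&\quad\text{Section \ref{sec:2.2}}\\
 \cA^{a,b}:&\quad\text{Section \ref{sec:3.1}}\\
 \bS,\ \bL,\ \bL(w),\ \bL(\bw_0,\bw_1):&\quad\text{Definition \ref{def:L}}
\end{align*}

\section{Notations, weights, and tempered families}

\subsection{Basic notations}

$M$ is a closed manifold of dimension $n$. We write $\Psi^m$ for the operators of
order $m$ and type $(1,0)$, $\Psi=\bigcup_m\Psi^m$, and $\#$ for the Leibniz
product. The relation $f\asymp g$ means $f\lesssim g\lesssim f$. We use polar
coordinates $\xi=t\theta$; in symbol estimates $t$ stands for $\spk\xi$.

The parameter is $\mu\ge1$, and only large values matter. A statement about a
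family given for large $\mu$ refers to its product with a cut-off function that
vanishes for small $\mu$. Invertibility means bijectivity on smooth sections for
all large $\mu$.

\subsection{Weighted symbols and norms}\label{sec:2.2}

A \emph{weight} is a smooth function $w>0$ on $\mathcal Q=[1,\infty)^2$ with
$|(t\partial_t)^k(\mu\partial_\mu)^jw|\lesssim w$ for all $k,j$. Thus $\log w$ is
Lipschitz in $(\log t,\log\mu)$. A \emph{monomial} is a weight $t^a\mu^b$,
$a,b\in\R$. The space $S(w)$ consists of the symbols with
\[
 |\partial_\xi^\alpha\partial_x^\beta(\mu\partial_\mu)^ja(x,\xi,\mu)|
 \lesssim w(\spk\xi,\mu)\spk\xi^{-|\alpha|}
\]
for all $\alpha,\beta,j$. Let $L(w)$ be the corresponding space of families
acting between sections of vector-bundles over $M$. The \emph{tempered families}
$\Lt=\bigcup_NL((t\mu)^N)$ include Grubb's classes of all orders and regularity
numbers. The norm $\|u\|_w$ is defined by patching the local norms
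$\|w(\spk D,\mu)u\|_{L^2}$.

We use the standard calculus \cite[Sections 18.4--18.6]{Ho}, which is uniform in
$\mu$. Composition maps $S(w)\times S(w')$ to $S(ww')$, and the Leibniz expansion
up to order $J$ has its remainder in $S(t^{-J}ww')$. The same holds for adjoints,
transposes and changes of coordinates. Elements of $L(w/w')$ are uniformly bounded
from $\|\cdot\|_w$ to $\|\cdot\|_{w'}$.

For systems we consider bundles $E_0,E_1$ of equal rank with splittings
$E_k=\bigoplus_jE_k^j$. A \emph{vector weight} $\bw_k=(w_{kj})_j$ is regarded as a
diagonal matrix, and $\|u\|_{\bw_k}=\sum_j\|u_j\|_{w_{kj}}$. We write
$A\in L(\bw_0,\bw_1)$ if the blocks satisfy $A_{ij}\in L(w_{0j}/w_{1i})$.

\section{Symbols with several scales}\label{sec:3}

\subsection{Poly-homogeneous functions}\label{sec:3.1}

Let $\cS=\{s_1<\dots<s_r\}\subset(0,\infty)$ be a non-empty set of \emph{slopes}.
Put $s_0=0$, $s_{r+1}=\infty$, $e_i=(1,s_i)$ for $i\le r$, and $e_{r+1}=(0,1)$.
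For $0\le i\le r$ define coordinates $(\rho,\tau)$ by
\[
 (\log t,\log\mu)=-e_i\log\rho-e_{i+1}\log\tau .
\]
The \emph{sector} $\Sigma_i=\{\rho,\tau\le1\}$ is the region
$t^{s_i}\le\mu\le t^{s_{i+1}}$. The \emph{faces} $\rho=0$ and $\tau=0$ correspond
to the scales $s_i$ and $s_{i+1}$. Note that
\begin{equation}\label{eq:coord}
 t^{-1}=\rho\tau\quad\text{if }i<r,\qquad
 \rho=t^{-1},\quad\tau=t^{s_r}/\mu\quad\text{if }i=r.
\end{equation}
For $\gamma\ge1$ let $\Sigma_i(\gamma)=\{\rho,\tau\le\gamma\}\cap\mathcal Q$.

Consider functions with values in a Fr\'echet space which has a continuous norm.
Write $f\in\cA^{a,b}$ if all $(\rho\partial_\rho)^k(\tau\partial_\tau)^lf$ are
$O(\rho^a\tau^b)$, and define $\cA^a$ likewise in one variable. A function of one
variable is poly-homogeneous if, for every $K$, it is a finite sum of real powers
modulo $\cA^K$.

\begin{definition}
A smooth function $f$ on $\mathcal Q$ is \emph{poly-homogeneous} with slopes $\cS$
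if on every $\Sigma_i(\gamma)$ it belongs to some $\cA^{-N,-N}$ and is, for every
$K$, a finite sum of terms of the four types
\begin{equation}\label{eq:types}
 c\,\rho^z\tau^\zeta,\qquad\rho^zg(\tau),\qquad\tau^\zeta\tilde g(\rho),\qquad
 R(\rho,\tau),
\end{equation}
where $z,\zeta\in\R$, $g,\tilde g\in\cA^K$ and $R\in\cA^{K,K}$.
\end{definition}

Regrouping terms, we may assume $z,\zeta<K$. For fixed $\tau$ we then have
$f=\sum_{z<K}\rho^zf_z(\tau)+O(\rho^K)$. Hence the $f_z$ are unique, and $f_z=0$
only if all terms with the exponent $z$ vanish. The same applies to $\zeta$.
Consequently:
\begin{equation}\label{eq:lead}
 \text{if }f=O(\rho^a\tau^b),\text{ then only }z\ge a,\ \zeta\ge b
 \text{ occur, and }f\in\cA^{a,b}.
\end{equation}
The coefficients $c$ form the \emph{corner expansion} of $f$ in $\Sigma_i$.
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:alg}
Poly-homogeneity is preserved by sums, products, $t\partial_t$,
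$\mu\partial_\mu$, and by enlarging $\cS$. If $f$ is poly-homogeneous and bounded,
with values in a space of matrix-valued $C_b^\infty$-functions, and $|f^{-1}|$ is
bounded, then $f^{-1}$ is poly-homogeneous.
\end{lemma}

The following lemma is what allows us to treat arbitrary weights.

\begin{lemma}\label{lem:maj}
Let $f$ be poly-homogeneous and $\|f\|\lesssim w$ for a weight $w$ and some
continuous norm. Then on each sector there is a finite sum $m$ of monomials such
that $m\lesssim w$ and all $(t\partial_t)^k(\mu\partial_\mu)^jf$ are $O(m)$ in
every semi-norm.
\end{lemma}
\begin{proof}
Let $N$ be a Lipschitz constant of $\log w$ in $\log\rho$ and in $\log\tau$. Let
$a$ be the least $z<N$ with $f_z\ne0$, and $a=N$ if there is none. We claim that
$\rho^a\tau^N\lesssim w$. For $a=N$ this is clear. Otherwise choose $\tau_1$ with
$f_a(\tau_1)\ne0$. Then
$\rho^a\lesssim w(\rho,\tau_1)\lesssim\tau^{-N}w(\rho,\tau)$.
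Defining $b$ in the same way for the other face, we get $\rho^N\tau^b\lesssim w$.

By \eqref{eq:types} with $K=N$, we have $f=p$ modulo $\cA^{a,N}+\cA^{N,b}$, where
$p$ is a finite sum of terms of the first type. Thus $\|p\|\lesssim w$. The
dilations $\rho\mapsto\rho/2$ and $\tau\mapsto\tau/2$ preserve this estimate, and
a suitable polynomial in them isolates any single term of $p$. Hence every
monomial occurring in $p$ is $\lesssim w$. Let $m$ be the sum of these monomials,
$\rho^a\tau^N$ and $\rho^N\tau^b$.
\end{proof}

\subsection{The calculus and the expansion at infinity}

\begin{definition}\label{def:L}
$\bS$ consists of the symbols $a\in\bigcup_NS((t\mu)^N)$ such that
\begin{itemize}
\item[(1)] $(t,\mu)\mapsto a(x,t\theta,\mu)$ is poly-homogeneous for some set of
slopes, with values in $C_b^\infty(\R^n\times\mathbb S^{n-1})$;
\item[(2)] on every ball $|\xi|\le\gamma$, $a$ is poly-homogeneous in $1/\mu$ with
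values in the $C_b^\infty$-functions of $(x,\xi)$.
\end{itemize}
$\bL$ consists of the families $A$ on $M$ such that $\phi A\psi$ has its symbol in
$\bS$ whenever $\phi,\psi$ are supported in a common, possibly disconnected,
chart. We set $\bL(w)=\bL\cap L(w)$ and
$\bL(\bw_0,\bw_1)=\bL\cap L(\bw_0,\bw_1)$.
\end{definition}

Put $s=s_r$ and $\tau_\infty=t^s/\mu$. A tempered symbol has an \emph{expansion at
infinity} if there is an $m$ such that, for every $K\ge0$,
\begin{equation}\label{eq:E}
 a=\sum_{\zeta<K}\mu^{-\zeta}a_\zeta(x,\xi)+r_K,\qquad
 a_\zeta\in S^{m+s\zeta}_{1,0},\quad r_K\in S(t^m\tau_\infty^K),
\end{equation}
where the sum is finite. It suffices to check the estimates of $r_K$ for
$\tau_\infty\le1$. Indeed, elsewhere they hold for $a$ and for each term
separately, once $m$ is large.

Grouping \eqref{eq:types} by powers of $\tau$ shows that every $a\in\bS$ satisfies
\eqref{eq:E}. By \eqref{eq:lead}, if $a$ is bounded, then $m=0$ and all
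$\zeta\ge0$. If $a\in\bS\cap S(t^{-J}\mu^N)$ for all $J$, then $m$ is arbitrary.
So $a$ is then poly-homogeneous in $1/\mu$ with values in $S^{-\infty}$.
The next two results are proved in the appendix.

\begin{lemma}\label{lem:crit}
Let $a\in S((t\mu)^N)$ satisfy \eqref{eq:E}. Assume that for every $J$ there is an
$a_J\in\bS$ with slopes $\cS$ and $a-a_J\in S(t^{-J}(t\mu)^N)$. Then $a\in\bS$,
with slopes $\cS$.
\end{lemma}

In particular, $\bL$ contains the poly-homogeneous functions of $1/\mu$ with
values in $\Psi^{-\infty}$.

\begin{theorem}\label{thm:calc}
$\bS$ is invariant under changes of coordinates, and $\bL$ is closed under sums,
compositions, adjoints and transposes. Moreover,
$\tL^{d,\nu}\subset\bL(t^\nu(t+\mu)^{d-\nu})$, with $\cS=\{1\}$, for all
$d,\nu\in\R$.
\end{theorem}

\section{Ellipticity and inverses}\label{sec:4}

\subsection{Newton-ellipticity and parametrix construction}

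A \emph{Newton weight} is a weight
\[
 v=t^a\mu^b\prod_{s\in\cS}(t^s+\mu)^{c_s},\qquad a,b,c_s\in\R.
\]
It is poly-homogeneous and comparable to a monomial on each sector. Its growth
exponents along the $r+2$ rays $\{\exp(\ell e_i):\ell\ge0\}$ can be prescribed
arbitrarily.

\begin{definition}
$A\in\bL$ is \emph{Newton-elliptic} if $A\in\bL(\bv_0,\bv_1)$ for vectors
$\bv_0,\bv_1$ of Newton weights, and the local symbols satisfy
\begin{equation}\label{eq:ell}
 |\det a|\gtrsim\det\bv_0/\det\bv_1\qquad\text{for }|\xi|,\mu\ge C_0.
\end{equation}
If $v_{kj}(1,\mu)\asymp\mu^{b_{kj}}$, the \emph{limit-operator} $A^\infty$ has the
blocks $\lim_{\mu\to\infty}\mu^{b_{1i}-b_{0j}}A_{ij}(\mu)$.
\end{definition}

By \eqref{eq:lead}, $\bv_1a\bv_0^{-1}$ extends continuously to all faces. So
\eqref{eq:ell} says that the $r$ principal symbols
\[
 \lim_{t\to\infty}(\bv_1a\bv_0^{-1})(x,t\theta,\lambda t^s),\qquad s\in\cS,
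\]
are invertible for $\lambda\in[0,\infty]$, the end-points being included by
continuity. The limit-operator exists by \eqref{eq:E}, is multiplicative, and is
Douglis--Nirenberg elliptic. For $A\in\tL^{d,\nu}$, $\bv_0=t^\nu(t+\mu)^{d-\nu}$
and $\bv_1=1$, we recover the homogeneous principal symbol ($\lambda<\infty$), the
angular symbol ($\lambda=\infty$) and the limit-operator of \cite{Se1}.

\begin{proposition}\label{prop:par}
If $A$ is Newton-elliptic and $A^\infty$ is invertible, then $A$ is invertible and
$A^{-1}\in\bL(\bv_1,\bv_0)$.
\end{proposition}
\begin{proof}
\textbf{Step 1:} Assume $\bv_0=\bv_1=1$. Let $0\le\chi\le1$ vanish on $[0,C_0]$
and equal $1$ near infinity. By Lemma \ref{lem:alg}, the local symbols
$a^*(aa^*+1-\chi(|\xi|)\chi(\mu))^{-1}$ lie in $\bS$. Patching them gives
$B_0\in\bL(1)$ with
\begin{equation}\label{eq:rough}
 R:=1-B_0A\in\bL(t^{-1}),\qquad R':=1-AB_0\in\bL(t^{-1}).
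\end{equation}
Let $H=(A^\infty)^{-1}\in\Psi^0$. By \eqref{eq:E},
$V:=A-A^\infty\in L(\tau_\infty^\eps)$ for some $\eps>0$ with $s_r\eps\le1$. Then
\[
 (B_0+RH)A-1=RHV\in L(t^{-1}\tau_\infty^\eps)\subset L(\mu^{-\eps}),
\]
and similarly on the other side. Hence $B=A^{-1}$ exists on $L^2$ for large $\mu$,
and all $(\mu\partial_\mu)^jB$ are uniformly bounded.

By \eqref{eq:rough}, $B\equiv R^JBR'^J$ modulo $L(1)$. For large $J$, the kernel of
$R^JBR'^J$ has any prescribed number of bounded derivatives. Thus $B\in L(1)$.
Now
\begin{align*}
 B-\sum_{j<J}R^jB_0&=R^JB\in L(t^{-J}),\\
 B-\sum_{j<J}(-HV)^jH&=(-HV)^JB\in L(\tau_\infty^{\eps J}).
\end{align*}
The terms $(HV)^jH$ satisfy \eqref{eq:E} with $m=0$, so the second line gives
\eqref{eq:E} for $B$. The first line and Lemma \ref{lem:crit} then give $B\in\bL(1)$.

\textbf{Step 2:} For a Newton weight $v$, let $\Lambda_v\in\bL(v)$ be a
quantization of the scalar symbol $v$. Its limit-operator has a positive scalar
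principal symbol, hence index zero. If $v(1,\mu)\asymp\mu^b$, we can make it
invertible by adding to $\Lambda_v$ a term $\mu^bF$ with $F\in\Psi^{-\infty}$.
Step 1 applies to $\Lambda_v\Lambda_{1/v}$ and $\Lambda_{1/v}\Lambda_v$, so
$\Lambda_v^{-1}\in\bL(1/v)$. In the general case apply Step 1 to
\begin{equation}\label{eq:T}
 T=\Lambda_{\bv_1}A\Lambda_{\bv_0}^{-1}\in\bL(1).\qedhere
\end{equation}
\end{proof}

\subsection{Elliptic estimates with arbitrary weights}

\begin{lemma}\label{lem:op}
Let $A\in\bL$ and $\|Au\|_{w'}\lesssim\|u\|_w$. Then the local symbols satisfy the
conclusion of Lemma \ref{lem:maj} with the weight $w/w'$. For $|\xi|\le1$ they are
bounded, with all derivatives, by a power $\mu^b\lesssim(w/w')(1,\mu)$. In
particular, $A\in L(w/w')$.
\end{lemma}
\begin{proof}
The symbol of $\phi A\psi$ is $a=e^{-ix\xi}\phi A(\psi e^{ix\xi})$. For $N$ large,
Peetre's inequality gives
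\[
 \|\psi e^{ix\xi}\|_w\lesssim w(\spk\xi,\mu),\qquad
 \|e^{ix\xi}g\|_{w'}\gtrsim w'(\spk\xi,\mu)\|g\|_{H^{-N}}.
\]
Hence $\|a(\cdot,\xi,\mu)\|_{H^{-N}}\lesssim w/w'$. Apply Lemma \ref{lem:maj} with
the norm $\sup_\theta\|\cdot\|_{H^{-N}}$. For $|\xi|\le1$ take the leading power in
Definition \ref{def:L}(2), or any very negative power if there is none.
\end{proof}

\begin{theorem}\label{thm:nec}
$A\in\bL$ is Newton-elliptic if and only if there exist vector weights
$\bw_0,\bw_1$ such that, uniformly for large $\mu$,
\begin{equation}\label{eq:est}
 \|Au\|_{\bw_1}\lesssim\|u\|_{\bw_0}\lesssim\|Au\|_{\bw_1}+\|u\|_{\bw_0/t}.
\end{equation}
\end{theorem}
\begin{proof}
If $A$ is Newton-elliptic, \eqref{eq:rough} for the operator \eqref{eq:T} gives
\eqref{eq:est} with $\bw_k=\bv_k$. Conversely, assume \eqref{eq:est}.

\textbf{Step 1:} By Lemma \ref{lem:op}, $A\in L(\bw_0,\bw_1)$. Let $W_1$ and $W_0$
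be quantizations of $\bw_1$ and $\bw_0^{-1}$. Then $W_1AW_0\in L(1)$ has the symbol
$\bw_1a\bw_0^{-1}$ modulo $S(t^{-1})$, and
\[
 \|u\|_{L^2}\lesssim\|W_1AW_0u\|_{L^2}+\|u\|_{H^{-1}}.
\]
Insert $u=t^{n/4}\phi(t^{1/2}(x-x_0))e^{ix\xi}u_0$, with $t=|\xi|$ and a unit
vector $u_0$. On such $u$, an element of $L(1)$ acts as multiplication by its
symbol at $(x_0,\xi,\mu)$, up to $O(t^{-1/2})$. Therefore
\begin{equation}\label{eq:W}
 |\det a|\asymp W:=\det\bw_0/\det\bw_1\qquad\text{for }|\xi|,\mu\ge C_0.
\end{equation}

\textbf{Step 2:} Apply Lemma \ref{lem:maj} to $\det a(x_0,t\theta_0,\mu)$ for one
fixed $(x_0,\theta_0)$. On each sector we find a sum $m$ of monomials with
$|\det a|\lesssim m\lesssim W$. By \eqref{eq:W}, $W\asymp m$ for $t,\mu\ge C_0$,
hence on the whole sector, since both sides are weights. After enlarging $\cS$, one
of these monomials dominates on each sector. So $W$ is comparable to a monomial on
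each sector.

\textbf{Step 3:} Fix $i$. The functions $\ell^{-1}\log w_{kj}(\exp(\ell e_i))$ are
bounded for $\ell\ge1$. Choose a sequence $\ell\to\infty$ along which all of them
converge. Do this for $0\le i\le r+1$, and let $v_{kj}$ be the Newton weight having
these limits as its growth exponents along the rays.

Suppose a monomial is $\lesssim w_{0j}/w_{1l}$ on a sector. Passing to the limits,
it is $\lesssim v_{0j}/v_{1l}$ on both bounding rays. This then holds on the whole
sector, since there $v_{0j}/v_{1l}$ is comparable to a monomial. The powers $\mu^b$
of Lemma \ref{lem:op} are handled by the ray $e_{r+1}$. Thus
$A\in\bL(\bv_0,\bv_1)$. By Step 2, the same argument gives
$W\asymp\det\bv_0/\det\bv_1$, and \eqref{eq:W} becomes \eqref{eq:ell}.
\end{proof}

\subsection{Non-invertible limit-operators}

Let $A$ be Newton-elliptic and $\operatorname{ind}A^\infty=0$. Choose operators
$F_1:\C^l\to C^\infty(M,E_1)$ and $F_0:\cD'(M,E_0)\to\C^l$ with smooth kernels such
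that $A^\infty+F_1F_0$ is invertible. Set
\[
 \Phi_1=\operatorname{diag}(\mu^{-b_{1i}})F_1,\qquad
 \Phi_0=F_0\operatorname{diag}(\mu^{b_{0j}}).
\]
By Proposition \ref{prop:par}, $B=(A+\Phi_1\Phi_0)^{-1}\in\bL(\bv_1,\bv_0)$.
By \eqref{eq:E}, the $l\times l$ matrix
\[
 G(\mu)=1-\Phi_0B\Phi_1
\]
is poly-homogeneous in $1/\mu$. (If $l=0$, read $\det G=1$.)

\begin{theorem}\label{thm:inv}
Let $A\in\bL$ satisfy \eqref{eq:est} for some vector weights. Choose $\bv_0,\bv_1$
according to Theorem \ref{thm:nec}. Then the following are equivalent:
\begin{itemize}
\item[a)] $A$ is invertible and $\|A(\mu)^{-1}\|_{H^N\to H^{-N}}\lesssim\mu^N$ for
some $N$.
\item[b)] $A$ is invertible and $A^{-1}\in\bL$.
\item[c)] $\operatorname{ind}A^\infty=0$, and the asymptotic series of
$\det G(\mu)$ is not zero.
\end{itemize}
In this case
\begin{equation}\label{eq:wood}
 A^{-1}=B+B\Phi_1G^{-1}\Phi_0B.
\end{equation}
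The inverse belongs to $\bL(\bv_1,\bv_0)$ if and only if $A^\infty$ is invertible.
\end{theorem}
\begin{proof}
Clearly b) implies a). Assume a), and let $T$ be as in \eqref{eq:T}. For large
$C_0$, the restrictions of its symbol to $|\xi|=C_0$, for $\mu\in[C_0,\infty]$, form
a homotopy of invertible symbols. Hence $T(\mu)$ and $T^\infty$ have the same
index, and so $\operatorname{ind}A^\infty=0$. Since $A=B^{-1}-\Phi_1\Phi_0$,
direct multiplication shows that $G^{-1}=1+\Phi_0A^{-1}\Phi_1$. This grows at most
polynomially, which proves c).

Assume c). Then $\det G\sim c\mu^{-z}$ with $c\ne0$, so $G^{-1}$ exists and is
poly-homogeneous by Cramer's rule. Thus $\Phi_1G^{-1}\Phi_0\in\bL$. The right-hand
side of \eqref{eq:wood} therefore lies in $\bL$, and it inverts $A$. The last
statement follows from Proposition \ref{prop:par} and the multiplicativity of
limit-operators.
\end{proof}

Together with Lemma \ref{lem:op} this gives:

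\begin{corollary}\label{cor:si}
If $A\in\bL$ is invertible and $\|Au\|_{\bw_1}\asymp\|u\|_{\bw_0}$ for some vector
weights, then $A^{-1}\in\bL(\bw_1,\bw_0)$.
\end{corollary}

\begin{remark}
Let $A\in\tL^{d,\nu}$ have invertible homogeneous principal and angular symbols.
Then $B\in\tL^{-d,-\nu}$ by Seiler's theorem. So the inverse \eqref{eq:wood} leaves
his class only by a term of finite rank.
\end{remark}

\begin{remark}
Operators of Toeplitz type are covered as well. Let $P_0,P_1\in\bL(1)$ be
idempotents, $A\in\bL(1)$, and suppose that $T=P_1AP_0:P_0L^2\to P_1L^2$ has a
uniformly bounded inverse. Then $Z=T^*T+(1-P_0)^*(1-P_0)$ is uniformly positive,
so $Z^{-1}\in\bL(1)$ by Corollary \ref{cor:si}. The inverse of $T$ is induced by
$Z^{-1}T^*\in\bL(1)$. Other Newton weights reduce to this case by \eqref{eq:T}.
\end{remark}

\section{Differential systems with analytic coefficients}\label{sec:5}

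In this section $M$, $E_0$, $E_1$ are real-analytic, and $A(\mu)=\sum_j\mu^jA_j$ is
a polynomial whose coefficients are differential operators with analytic
coefficients. Nothing is assumed about their orders.

\subsection{Determinants}

Work in a chart near $x_0$. Let $\cD$ be the ring of germs at $x_0$ of scalar
analytic differential operators. The ring $\cD[\mu]$ is a Noetherian domain, so it
has a skew field of fractions $\mathcal K$. For rational $s\ge0$, let $\sigma_s(P)$
be the top part of the symbol of $P\in\cD[\mu]$, when $\xi$ has degree $1$ and
$\mu$ has degree $s$. The map $\sigma_s$ is multiplicative with commutative values.
It can thus be applied to the Dieudonn\'e determinant of $A$ over $\mathcal K$.
We call the result $\Dt sA$, and put $\Dt sA=0$ if $A$ is singular over $\mathcal K$.

Up to sign, $\Dt sA$ is the product of $\sigma_s$ of the pivots in Gaussian
elimination. Hence only finitely many different functions $\Dt sA$ occur. Also,
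$\Dt sA^t(x,\xi,\mu)=\Dt sA(x,-\xi,\mu)$ for the transpose. If $A$ is invertible
over $\mathcal K$, a common denominator of its inverse gives
\begin{equation}\label{eq:CD}
 CA=D\cdot1,\qquad 0\ne D\in\cD[\mu],
\end{equation}
with a matrix $C$ over $\cD[\mu]$.

Fix $s$ and use the variables $t$ and $y=(x,\theta,\lambda)$, where
$\lambda=\mu/t^s>0$. Let $\cO$ be the ring of analytic germs at a point $y_0$, and
$\mathcal M$ its field of fractions. Let $\cO'$ be a ring between them which is
closed under differentiation. For a denominator $q$ of $s$, let $\cE_s(\cO')$ be
the ring of formal series $\sum_{j\ge j_0}t^{-j/q}a_j(y)$, $a_j\in\cO'$, with the
Leibniz product. An element is invertible if and only if its leading coefficient
is a unit. So $\cE_s(\mathcal M)$ is a skew field containing $\mathcal K$, and
$\Dt s$ extends to matrices over it.

For operators without parameter, the next lemma is the theorem of Sato--Kashiwara
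\cite{SK}. We include the short proof.

\begin{lemma}\label{lem:SK}
Let $X$ be a square matrix over $\cE_s(\cO)$. Then $\Dt sX$ is analytic at $y_0$.
It is non-zero at $y_0$ if and only if $X$ is invertible over $\cE_s(\cO)$.
\end{lemma}
\begin{proof}
The ring $\cO$ is factorial. So it is the intersection of its localizations $\cO'$
at prime elements, which are discrete valuation rings. Fix one of them. For
$0\ne P\in\cE_s(\cO')$ let $\operatorname{val}P$ be the valuation of the leading
coefficient. If $\operatorname{val}P'\ge\operatorname{val}P$, we can cancel the
leading term of $P'$ by a left multiple of $P$. Repeating this, possibly infinitely
often, we obtain $P'=HP+R$ with $R=0$ or $\operatorname{val}R<\operatorname{val}P$.

By Euclid's algorithm, row operations over $\cE_s(\cO')$ make $X$ triangular.
Hence the coefficient of $\Dt sX$ lies in $\cO'$, and if it is a unit then $X$ is
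invertible over $\cE_s(\cO')$. Intersecting over all $\cO'$ gives the analyticity
and the ``only if'' part. Conversely, if $X$ is invertible over $\cE_s(\cO)$, then
$\Dt sX$ and $\Dt s(X^{-1})$ are analytic with product $1$.
\end{proof}

\begin{theorem}\label{thm:an}
The following are equivalent:
\begin{itemize}
\item[a)] $A$ is invertible and $A^{-1}\in\Lt$.
\item[b)] $A$ is invertible and $A^{-1}\in\bL$.
\item[c)] There is a $\mu_0$ such that $\Dt sA(x,\xi,\mu)\ne0$ for all rational
$s\ge0$, all $(x,\xi)\in T^*M\setminus0$ and all $\mu\ge\mu_0$. Moreover, neither
$A$ nor $A^t$ annihilates a non-zero formal series $\sum_{j\ge0}\mu^{-j}u_j$ of
smooth sections.
\end{itemize}
\end{theorem}

Obviously b) implies a). For the other implications we use three known facts.
\begin{itemize}
\item[(F1)] Let $g\not\equiv0$ be analytic on a connected open set $Y$. Then
multiplication by $g$ is an isomorphism of $C^\infty(Y)$ onto a closed subspace
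(\L ojasiewicz; see \cite[Chapter VI]{Ma}, applied to $|g|^2$).
\item[(F2)] If one analytic germ divides another in the ring of formal power
series, then it does so in the ring of analytic germs \cite[Chapter III]{Ma}.
\item[(F3)] Let $\widehat\cE$ be the ring of germs of formal microdifferential
operators at $(x_0,\xi_0)$, $\xi_0\ne0$. It is flat over $\cD$. If a left ideal
$I\subset\cD$ satisfies $\widehat\cE I=\widehat\cE$, then $I$ contains an operator
whose principal symbol is non-zero at $(x_0,\xi_0)$. This expresses that the
support of the microlocalization of $\cD/I$ is its characteristic variety
\cite[Chapter 7]{Ka}.
\end{itemize}

\subsection{Necessity of the determinant condition}

\begin{proof}[Proof that {\rm a)} implies {\rm c)}]
Let $B=A^{-1}$. If $A$ annihilates a formal series, its truncations $u^{(J)}$
satisfy $u^{(J)}=BAu^{(J)}=O(\mu^{N-J})$ with $N$ independent of $J$. So the series
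is zero. The same applies to $A^t$.

If a row $X$ over $\cD[\mu]$ satisfies $XA=0$, then $X=XAB=0$ near $x_0$. Thus $A$
is invertible over $\mathcal K$, and \eqref{eq:CD} gives $DB=C$ near $x_0$. For the
local symbols this is the finite identity
\begin{equation}\label{eq:db}
 \sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha d\;D_x^\alpha b=c.
\end{equation}
Fix $s$ and a small connected neighborhood $Y$ of $y_0$; if $s=0$, take $\lambda$
so large that $B$ exists. Put $\hbar=t^{-1/q}$ and regard $b$ as a function of
$\hbar$ with values in $C^\infty(Y)$. Since $B$ is tempered, $b=O(\hbar^{k_0})$ in
this space for some integer $k_0$. After division by a power of $t$,
\eqref{eq:db} reads
\[
 (g+\hbar\,\mathcal G(\hbar))b=c'(\hbar),\qquad g=\sigma_s(D)|_{t=1}\not\equiv0.
\]
Here $\mathcal G$ is a polynomial in $\hbar$ with values in the analytic
differential operators, and $c'$ is a Laurent polynomial with analytic coefficients.

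Suppose $b=\sum_{k_0\le j<k}\hbar^jb_j+r$ with analytic $b_j$ and $r=O(\hbar^k)$.
By the equation, $gr$ is a Laurent polynomial with analytic coefficients modulo
$O(\hbar^{k+1})$. Hence $gr=\hbar^kf+O(\hbar^{k+1})$ with $f$ analytic. By (F1),
$f=gb_k$ with $b_k$ smooth, and $r-\hbar^kb_k=O(\hbar^{k+1})$. By (F2), $b_k$ is
analytic.

By induction we obtain a solution of $d\#b=c$ over $\cE_s(\cO)$. It must be
$D^{-1}C=A^{-1}$. Now Lemma \ref{lem:SK} gives $\Dt sA\ne0$ at $y_0$.
\end{proof}

\subsection{Construction of the inverse}

\begin{proof}[Proof that {\rm c)} implies {\rm b)}]
\textbf{Step 1: Formal solutions.} Let \eqref{eq:CD} hold on a connected coordinate
neighborhood $U$. Choose rational slopes such that, on each sector, one of the
monomials $t^k\mu^j$ occurring in $d$ dominates the others. Fix a sector
$\Sigma_i$. Choose $q$ such that $t$ and $\mu$ are products of integer powers of
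$\hat\rho=\rho^{1/q}$ and $\hat\tau=\tau^{1/q}$. After division by the dominating
monomial, \eqref{eq:db} becomes
\begin{equation}\label{eq:sec}
 (g+t^{-1}\mathcal G)b=c'.
\end{equation}
Here $g$ and $\mathcal G$ are polynomials and $c'$ is a Laurent polynomial in
$(\hat\rho,\hat\tau)$. Their coefficients are analytic in $(x,\theta)$, and
$\mathcal G$ differentiates only in $x$. The constant term $g_0(x,\theta)$ of $g$
vanishes on no open set.

By \eqref{eq:coord}, equation \eqref{eq:sec} can be solved recursively, and
uniquely, in each of the forms
\[
 \sum_{k,l\ge-N}b_{kl}(x,\theta)\hat\rho^k\hat\tau^l,\qquad
 \hat\tau^{-N}\sum_{k\ge-N}b_k(x,\theta,\hat\tau)\hat\rho^k .
\]
The $b_{kl}$ are analytic functions divided by powers of $g_0$. The $b_k$ are
analytic functions divided by powers of $g|_{\hat\rho=0}$. By uniqueness, the formal
expansion of $b_k$ in $\hat\tau$ is $\sum_lb_{kl}\hat\tau^{l+N}$.

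We show that these quotients are analytic. For $\hat\tau>0$, the second series is
$D^{-1}C=A^{-1}$ in $\cE_{s_i}(\mathcal M)$. By c) and Lemma \ref{lem:SK}, the $b_k$
are analytic for $\hat\tau>0$; for $i=0$ we restrict to $\mu\ge\mu_0$.

Next take a rational $s\in(s_i,s_{i+1})$. The first series, ordered by $s$-degree,
is $A^{-1}$ in $\cE_s(\mathcal M)$. Each of its components is analytic, and is a
finite sum of functions $b_{kl}$ multiplied by distinct powers of $\lambda$. So all
$b_{kl}$ are analytic. Thus at $\hat\tau=0$ the denominator of $b_k$ divides its
numerator formally. By (F2), $b_k$ is analytic up to $\hat\tau=0$.

For $i<r$, the same argument gives a series at the face $\hat\tau=0$ with the same
corner coefficients $b_{kl}$.

\textbf{Step 2: A rough parametrix.} By Borel's lemma there is a function $b^{(i)}$,
smooth in $(x,\theta,\hat\rho,\hat\tau)$ up to the factor $(\hat\rho\hat\tau)^{-N}$,
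which has these series at $\hat\rho=0$ and, if $i<r$, at $\hat\tau=0$. Since the
series are inverses of $A$, the symbol $a\#b^{(i)}-1$ vanishes to infinite order at
these faces. By \eqref{eq:coord} it is $O(t^{-J}\mu^{N'})$ with all derivatives, for
every $J$ and a fixed $N'$.

Let $\omega_i$ be a partition of unity subordinate to the $\Sigma_i(2)$, built from
functions of the quotients $\mu/t^{s_j}$. Then $\sum_i\omega_ib^{(i)}$, cut off for
small $t$ and $\mu$, belongs to $\bS$ locally in $x$. The cut-off functions commute
with $b\mapsto a\#b$, which differentiates $b$ only in $x$. Patching over a finite
cover of $M$ gives $B_0\in\bL$ with
\begin{equation}\label{eq:B0}
 AB_0=1-R,\qquad
 R\text{ poly-homogeneous in $1/\mu$ with values in }\Psi^{-\infty}.
\end{equation}

\textbf{Step 3: Elimination at $\mu=\infty$.} Put $h=1/\mu$. Dividing by a power of
$\mu$, we may assume that $A$ is a polynomial in $h$. Fix $(x_0,\xi_0)$ and consider
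the first series of Step 1 for $i=r$. By the recursion it contains only integer
powers of $t$ and $\mu$. For each power of $h$, the powers of $t$ are bounded above.

The $b_{kl}$ are meromorphic on a fixed complex neighborhood of the given point.
Their poles lie on components of $\{g_0=0\}$ that do not pass through this point.
So they are holomorphic on a common smaller neighborhood, and the series is a
matrix $\hat b$ over $\widehat\cE((h))$. This ring has no zero divisors, and
$D\hat b=C$. Hence $\hat bA=1$.

Choose $k\ge0$ such that $h^k\hat b$ contains no negative power of $h$. Let
$\epsilon_j$ be the $j$-th unit row. Consider the equation
\begin{equation}\label{eq:XY}
 X(h)A(h)=h^kY\epsilon_j+O(h^{k+1})
\end{equation}
for a row $X(h)=\sum_{l\le k}h^lX_l$ and a scalar $Y$. This is a finite homogeneous
linear system with coefficients in $\cD$. Over $\widehat\cE$ it has a solution with
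$Y=1$. By flatness, this solution is a left linear combination of solutions over
$\cD$. The operators $Y$ occurring in the latter form a left ideal $I$, and
$\widehat\cE I=\widehat\cE$. By (F3), \eqref{eq:XY} has a solution over $\cD$ with
$Y$ elliptic at $(x_0,\xi_0)$.

Finitely many of these solutions cover $S^*M$, and we may take the same $k$ for
all. Let $\phi$ run through a subordinate partition of unity. Compose
\eqref{eq:XY} from the left with $\epsilon_j^{\,t}$ and with an operator having the
principal symbol $\phi/\sigma(Y)$, and sum. We obtain polynomials $X^\sharp$ and
$T_1$ in $h$, with coefficients in $\Psi$, such that
\[
 X^\sharp A=h^k(T_0+hT_1),\qquad T_0-1\in\Psi^{-1}.
\]

\textbf{Step 4: A formal inverse.} Since $T_0$ has index zero, $T_0+F_1F_0$ is
invertible for some operators $F_0:\cD'(M,E_0)\to\C^l$ and
$F_1:\C^l\to C^\infty(M,E_0)$ with smooth kernels, $F_1$ being injective. Then
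$T_0+F_1F_0+hT_1$ has an inverse $H\in\Psi[[h]]$. With $X'=h^{-k}HX^\sharp$ and
$\Phi=HF_1$ we have
\[
 X'A=1-\Phi F_0,\qquad (1-AX')A=A\Phi F_0 .
\]
The columns of $\Phi$ are linearly independent over the field $\C((h))$. By c), so
are those of $A\Phi$. Pairings with smooth test sections separate the points of
$C^\infty(M,E_1)((h))$. Hence a finite $\C((h))$-linear combination $Z$ of such
pairings satisfies $ZA\Phi=1$. It follows that $X'+\Phi Z(1-AX')\in\Psi((h))$ is a
left inverse of $A$.

\textbf{Step 5: Conclusion.} Condition c) is invariant under transposition. So
Step 4, applied to $A^t$, gives a right inverse $\widehat B\in\Psi((h))$ of $A$.
With $R$ from \eqref{eq:B0}, the formal series $\widehat BR$ has coefficients in
$\Psi^{-\infty}$. Let $B_1\in\bL$ be an asymptotic sum of it. Then
$A(B_0+B_1)=1-R'$, where $R'$ and its $\mu$-derivatives are $O(\mu^{-\infty})$ in
$\Psi^{-\infty}$. For large $\mu$, the family
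\[
 (1-R')^{-1}-1=R'+R'(1-R')^{-1}R'
\]
exists and has the same property. Thus $A$ has a right inverse in $\bL$. The same
holds for $A^t$, so $A$ has a left inverse too.
\end{proof}

\begin{example}
Theorem \ref{thm:an} reaches beyond Section \ref{sec:4}. On a flat torus,
\[
 A=\begin{pmatrix}1&\Delta^2\\ \Delta^2&\Delta^4+\Delta+\mu^2\end{pmatrix}
\]
has $\Dt sA=\sigma_s(\Delta+\mu^2)$ and satisfies c). It satisfies no estimate
\eqref{eq:est} for this splitting, since \eqref{eq:ell} would imply
$|a_{12}a_{21}|\lesssim|\det a|$.
\end{example}

\section{Trace expansions and examples}\label{sec:6}

The following theorem applies to $B=QA^{-1}$ whenever $A^{-1}\in\bL$ and $Q\in\bL$
has sufficiently negative order. For $\cS=\{1\}$ it is the type of expansion found
in \cite{GS,Se1}.

\begin{theorem}\label{thm:tr}
Let $B\in\bL(t^{-n-\eps}\mu^N)$, $\eps>0$, act on the sections of one bundle and
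have the slopes $s_1<\dots<s_r$. Then
\[
 \Tr B(\mu)\sim\sum_z(c_z+c_z'\log\mu)\mu^{-z},\qquad\mu\to+\infty,
\]
where $z$ runs through a real sequence tending to $+\infty$. Let
$b_{i,z}(x,\theta)$ be the coefficient of $t^{-n}\mu^{-z}$ in the corner expansion
of the local symbol in $\Sigma_i$. Then, with $1/s_{r+1}=0$,
\[
 c_z'=\sum_{i=1}^r\Big(\frac1{s_i}-\frac1{s_{i+1}}\Big)\frac1{(2\pi)^n}
 \iint\operatorname{tr}b_{i,z}(x,\theta)\,d\theta\,dx,
\]
the integral being formed with a partition of unity on $M$.
\end{theorem}
\begin{proof}
Locally the trace is $(2\pi)^{-n}\iint\operatorname{tr}b\,d\xi\,dx$. The region
$|\xi|\le1$ contributes pure powers by Definition \ref{def:L}(2). The rest is
$\int_1^\infty f(t,\mu)\,dt/t$, where $f$ is poly-homogeneous and
$O(t^{-\eps}\mu^N)$. Split the integral into the sectors and insert
\eqref{eq:types}.

On $\Sigma_0$ we have $\tau=\mu^{-1/s_1}$, and we integrate over $0<\rho\le1$
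against $d\rho/\rho$. By \eqref{eq:lead}, all exponents of $\rho$ are at least
$\eps$. So we obtain pure powers and a remainder $O(\mu^{-K/s_1})$.

On $\Sigma_i$, $i\ge1$, we integrate over $\mu^{1/s_{i+1}}\le t\le\mu^{1/s_i}$.
This is a curve $\rho^\alpha\tau^\beta=1/\mu$ with $\alpha,\beta>0$, on which $dt/t$
is a constant multiple of $d\tau/\tau$. A monomial $t^a\mu^{-z}$ yields two pure
powers if $a\ne0$. If $a=0$ it yields $(1/s_i-1/s_{i+1})\mu^{-z}\log\mu$. A term of
the second type gives a constant multiple of
\[
 \mu^{-z/\alpha}\int_{\mu^{-1/\beta}}^1\tau^{-z\beta/\alpha}g(\tau)\,\frac{d\tau}\tau .
\]
If $z\beta/\alpha<K$, this equals $c\mu^{-z/\alpha}+O(\mu^{-K/\beta})$, as one sees by
extending the integral to $0$. Otherwise it is $O(\mu^{-K/\beta}\log\mu)$. The third
type is symmetric, and the fourth contributes
$O(\mu^{-K/\max(\alpha,\beta)}\log\mu)$. Since $K$ is arbitrary, the claim follows.
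\end{proof}

\begin{example}
The pencil \eqref{eq:ex} is Newton-elliptic with $\bv_0=(t+\mu)^2(t^2+\mu)$,
$\bv_1=1$ and limit-operator $V$. In the expansion at infinity of $A^{-1}$, the
coefficient of $\mu^{-3-k}$ has order exactly $2k$. In the classes $\tL^{d,\nu}$
these orders grow at most like $k$, so $A^{-1}$ lies in none of them. The corner
expansion of $A^{-1}$ for $t\le\mu\le t^2$ starts with $\mu^{-2}|\xi|_x^{-2}$. On a
closed surface, Theorem \ref{thm:tr} therefore gives a complete expansion
beginning with
\[
 \Tr A(\mu)^{-1}=\frac{\operatorname{vol}M}{4\pi}\,\mu^{-2}\log\mu+O(\mu^{-2}).
\]
\end{example}

\begin{example}\label{ex:counter}
The following pencils on $M=\R/2\pi\mathbb Z$ belong to $\tL^{1,0}$ and have
inverses in $\Lt$ but not in $\bL$. So in Theorem \ref{thm:an} the coefficients can
be neither merely smooth nor pseudodifferential. Likewise, \eqref{eq:est} cannot be
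omitted from Theorem \ref{thm:inv}.

i) Let $A=1+\mu V$ with $V(x)=\exp(-1/\sin^2x)$. For all $k$ and $0<\eps<1$ we have
$|\mu V^{(k)}|\lesssim\mu V^{1-\eps}\le\mu^\eps(1+\mu V)$. The chain rule then gives
$A^{-1}\in L(\mu)$. However,
\[
 \Tr(1+\Delta)^{-1}A^{-1}=c\int\frac{dx}{1+\mu V(x)}\asymp(\log\mu)^{-1/2},
\]
which is incompatible with Theorem \ref{thm:tr}.

ii) Let $A=1+\mu e^{-\Delta}$. The eigenvalues of $1-A^{-1}$ are
$\mu e^{-k^2}/(1+\mu e^{-k^2})$, $k\in\mathbb Z$. Hence $1-A^{-1}\in L(t^{-J}\mu)$
for every $J$, while $\Tr(1-A^{-1})\sim2\sqrt{\log\mu}$.
\end{example}

\section{Appendix: Calculus for symbols with several scales}

\begin{proof}[Proof of Lemma $\ref{lem:alg}$]
Sums and derivatives are clear. By \eqref{eq:lead}, all exponents are at least $-N$.
So the product of two terms \eqref{eq:types} is such a term with $K-N$ in place of $K$.

A new slope corresponds to a vector $\alpha e_i+\beta e_{i+1}$ with $\alpha,\beta>0$.
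On the new sector adjacent to $e_i$, with coordinates $(\rho_1,\tau_1)$, we have
$\rho=\rho_1\tau_1^\alpha$ and $\tau=\tau_1^\beta$. Terms of the first two types keep
their type. The others lie in $\cA^{K',K'}$, where $K'\to\infty$ as $K\to\infty$.
The other new sector is symmetric.

Now let $f$ and $f^{-1}$ be bounded. By \eqref{eq:lead}, $f\in\cA^{0,0}$, hence
$f^{-1}\in\cA^{0,0}$, and $f$ extends continuously to the faces. The function
\[
 f_1=f(\rho,0)f(0,0)^{-1}f(0,\tau)
\]
agrees with $f$ on both faces. Its inverse is poly-homogeneous, by a Neumann series
in each variable. Then $u=1-f_1^{-1}f$ is poly-homogeneous and vanishes on both faces.
So $u\in\cA^{\eps,\eps}$ for some $\eps>0$. The claim follows from
$f^{-1}=\sum_{j<J}u^jf_1^{-1}+u^Jf^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem:crit}$]
Property (2) of Definition \ref{def:L} follows from \eqref{eq:E}. Put $f=a-a_J$.
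Below, $N'$ is independent of $J$ and $K$; this is possible by \eqref{eq:lead},
since all $a_J$ lie in $S((t\mu)^N)$. For $i<r$, \eqref{eq:coord} gives
$f\in\cA^{J-N',J-N'}$, which suffices.

On the last sector, $f\in\cA^{J-N',-N'}$ and
\[
 f=\sum_{\zeta<K}\tau^\zeta f_\zeta(\rho)+r_K,\qquad r_K\in\cA^{-N',K}.
\]
Isolate $f_\zeta$ by a polynomial in the dilation $\tau\mapsto\tau/2$. This gives,
for all $\tau\le1$ and with all derivatives,
\[
 f_\zeta(\rho)=O\big(\rho^{J-N'}\tau^{-N'-\zeta}+\rho^{-N'}\tau^{K-\zeta}\big).
\]
Put $\tau=\rho^\delta$, choosing first $\delta>0$ small and then $K$ large. We obtain
$f_\zeta\in\cA^{J-N'-1}$. Taking a geometric mean,
\[
 r_J\in\cA^{J-N'-1,-N'}\cap\cA^{-N',J}\subset\cA^{K',K'},\qquad K'=\tfrac{J-1}2-N'.
\]
So $f$ is a sum of terms of the third and fourth type, with $K'$ in place of $K$.
Since $J$ is arbitrary, $a\in\bS$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:calc}$]
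By Lemma \ref{lem:alg} we may use a common set of slopes. Insert the expansions
\eqref{eq:E} into a Leibniz product, an adjoint, a transpose or a change of
coordinates. The mapping properties of Section \ref{sec:2.2} show that the result
again satisfies \eqref{eq:E}.

For the first three operations, the terms of the usual asymptotic expansion belong
to $\bS$ by Lemma \ref{lem:alg}. For a change of coordinates they also involve a
linear substitution in $\xi$. This multiplies $\rho$ and $\tau$ by smooth positive
functions of $(x,\theta)$. It preserves \eqref{eq:types}, since all
$\Sigma_i(\gamma)$ are admitted. Now Lemma \ref{lem:crit} applies.

Finally, let $a$ be a local symbol of an element of $\tL^{d,\nu}$, cf.\
\cite[Section 5]{Se1}. Then $a\in S(t^\nu(t+\mu)^{d-\nu})$, and $a$ has an expansion in
powers of $|(\xi,\mu)|$. Expanding these in powers of $|\xi|/\mu$ gives \eqref{eq:E}
with $s=1$. The homogeneous components of $a$ have the form
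$t^{d-j}a_j(x,\theta,\lambda)$, $\lambda=\mu/t$. Here $a_j$ is smooth up to
$\lambda=0$, and $\lambda^{\nu-d}a_j$ is smooth in $1/\lambda$ up to $1/\lambda=0$.
After excision of $\xi=0$, these components therefore belong to $\bS$ with
$\cS=\{1\}$. Subtracting $J$ of them from $a$ leaves a remainder in
$S(t^{\nu-J}(t+\mu)^{d-\nu})$. Lemma \ref{lem:crit} completes the proof.
\end{proof}

\end{document}
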